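\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\de}{\,\mathrm{d}}
\let\epsilon\varepsilon
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of global existence and decay in
reaction-diffusion-advection systems with different velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Rijk and Schneider showed that quadratic and cubic mix-terms do not destroy
the diffusive decay of small, localized solutions to a two-component
reaction-diffusion-advection system on the line, provided the two velocities
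differ. We give a short, self-contained proof of both of their main theorems.
Each component is compared with one free solution of a drift-diffusion
equation. A single inequality for Gaussians controls the mix-terms, for
exponentially and algebraically localized data alike. Irrelevant couplings
which are not of mix-type need no further convolution estimate: when the
comparison solution has a heavy tail, they reduce pointwise to terms already
treated. The proof covers all data decaying like $|x|^{-r}$ with $r>1$.
\end{abstract}

\section{Introduction}

This paper concerns small solutions $z=(u_1,u_2)$ of the system
\begin{equation}\label{RDA}
\partial_t u_i=d_i\partial_{xx}u_i+c_i\partial_x u_i+f_i(z)+\partial_x\big(g_i(z)\big),
\qquad t\ge0,\ x\in\R,\ i=1,2,
\end{equation}
where $d_i>0$, $c_i\in\R$, and $f_i,g_i$ vanish to second order at the origin.
It describes two diffusing species that react with each other while drifting at
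their own speeds. The linearization at $z=0$ has no spectral gap, so the fate of
small initial data depends on the nonlinearity. De Rijk and
Schneider~\cite{RS} found that it also depends on whether $c_1=c_2$. Our purpose
is to give a short proof of their two main theorems. Throughout, $j$ denotes the
index different from $i$, and $|z|=\max_i|u_i|$.

\subsection{Classification of nonlinearities}

Following~\cite{BKL}, a term $\partial_x^\gamma(u_1^au_2^b)$ is called
\emph{irrelevant} if $a+b+\gamma>3$. On solutions of size $t^{-1/2}$ and width
$t^{1/2}$ such a term is eventually smaller than the diffusion term. Terms of
lower order can make arbitrarily small solutions blow up~\cite{FUJ,HAY}.
As in~\cite{RS}, a term with $a,b\ge1$ is called a \emph{mix-term}. Quadratic and
cubic mix-terms can cause blow-up when the velocities agree~\cite{EL}.

\subsection{Mix-terms and different velocities}

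Fix $\alpha\in(0,1)$, set $M_0=\max\{16d_1,16d_2,1\}$, and consider the weights
\[
\rho_E(x)=e^{x^2/M},\qquad \rho_A(x)=(1+|x|)^r .
\]
By a \emph{classical global solution} we mean a bounded, continuous function on
$\R\times[0,\infty)$ that solves~\eqref{RDA} for $t>0$ and lies in the parabolic
H\"older class $C^{2+\alpha,1+\alpha/2}(\R\times[t_0,t_1])$ whenever
$0<t_0<t_1$. This is how we read the notation $C^{1,\alpha/2}([0,\infty),C^{2,\alpha})$
of~\cite{RS}, since the initial data are only H\"older continuous.

The first result is~\cite[Theorem~1.2]{RS}, where $r\ge3$ is required.

\begin{theorem}\label{thm1}
Let $d_i>0$, $c_1\ne c_2$ and $f_i,g_i\in C^{2,\alpha}(\R^2,\R)$. Assume that,
for some $C_0,r_0>0$, all $|z|\le r_0$ and $i=1,2$,
\begin{equation}\label{H1}
|f_i(z)|\le C_0\big(|u_i|^4+|u_1u_2|\big),\qquad
|g_i(z)|\le C_0\big(|u_i|^2+|u_1u_2|\big).
\end{equation}
Then for all $M\ge M_0$, $r>1$ and $\epsilon>0$ there is a $\delta>0$ with the
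following property. If $\rho\in\{\rho_E,\rho_A\}$ and
$z_0\in C^{0,\alpha}(\R,\R^2)$ satisfies $\|\rho z_0\|_\infty<\delta$,
then~\eqref{RDA} has a classical global solution with $z(\cdot,0)=z_0$, and
\begin{equation}\label{decay}
\|z(\cdot,t)\|_\infty\le\frac{\epsilon}{\sqrt{1+t}},\qquad
\|z(\cdot,t)\|_1\le\epsilon,\qquad t\ge0.
\end{equation}
In the case $\rho=\rho_E$ we have in addition
\begin{equation}\label{gauss}
|u_i(x,t)|\le\frac{\epsilon}{\sqrt{1+t}}\,e^{-\frac{(x+c_it)^2}{M(1+t)}},
\qquad x\in\R,\ t\ge0,\ i=1,2.
\end{equation}
\end{theorem}

\subsection{Including couplings which are not of mix-type}

The second result admits every irrelevant term. For $\rho=\rho_E$ it
is~\cite[Theorem~1.3]{RS}. The case $\rho=\rho_A$ is posed there as a problem.

\begin{theorem}\label{thm2}
Theorem~\ref{thm1}, without the Gaussian bound~\eqref{gauss}, remains true
if~\eqref{H1} is weakened to
\begin{equation}\label{H2}
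|f_i(z)|\le C_0\big(|u_i|^4+|u_1u_2|+|u_j|^4\big),\qquad
|g_i(z)|\le C_0\big(|u_i|^2+|u_1u_2|+|u_j|^3\big).
\end{equation}
\end{theorem}

\subsection{Set-up}

In \S\ref{sec:exist} we reduce global existence to a pointwise inequality. In
\S\ref{sec:ideas} we explain the method and prove the one Gaussian estimate it
needs. Theorems~\ref{thm1} and~\ref{thm2} are proved in \S\ref{sec:proof1} and
\S\ref{sec:proof2}, and \S\ref{sec:outlook} discusses extensions. Apart from
Banach's fixed point theorem, the only outside input is H\"older regularity for
the linear heat equation.

\subsection{Earlier proofs and related methods}

The proofs in~\cite{RS} use pointwise estimates in the manner of~\cite{ZH}, with
three different space-time weights, and estimate separately each product of the
summands of a weight. This is short for Gaussian data under~\eqref{H1}. Algebraic
data require further families of integrals, each split into three regions.
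Under~\eqref{H2} the weight itself contains a time integral, which leads to six
more integrals, up to fourfold. Lemmas~\ref{lem:two} and~\ref{lem:tail} below
replace all of these computations. The sequel~\cite{RS2} works in Fourier space
and allows many components, but it does not reach quadratic mix-terms. We know of
no other proof of the two theorems.

Several ingredients are borrowed. From~\cite{RS} we keep the pointwise use of
Duhamel's formula, the treatment of $u_i^4$ and $\partial_x(u_i^2)$, and the choice
of a comparison Gaussian at least twice as diffusive as the true kernel. Their
evaluation of the Gaussian mix-term is essentially identity~\eqref{exact} with
$h=cs$. Comparison with a multiple of a linear flow goes back to
Fujita~\cite{FUJ} and Weissler~\cite{WEI}; see also~\cite{ROS}.
Inequality~\eqref{fourG} is a variant of the 4G inequality of Zhang~\cite{ZHA} and
Bogdan and Szczypkowski~\cite{BS}. A bound of the form ``mass divided by the
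velocity gap'' is familiar from the transversal interaction estimate of Bianchini
and Bressan~\cite[Lemma~7.1]{BB}. That coupling between different characteristic
families creates algebraic tails is well known for viscous conservation
laws~\cite{LZ}. What we add is a mix-term estimate valid for every integrable
profile, and the use of a heavy tail to reduce Theorem~\ref{thm2} to that
estimate.

\section{Existence of solutions}\label{sec:exist}

Let $G_i(x,t)=(4\pi d_it)^{-1/2}e^{-(x+c_it)^2/(4d_it)}$, and write $w(t)$ for
$w(\cdot,t)$. Given a bounded $z_0=(u_{1,0},u_{2,0})\in C^{0,\alpha}(\R,\R^2)$,
define the Duhamel map $\T=(\T_1,\T_2)$ by
\begin{equation}\label{duhamel}
(\T_iz)(t)=G_i(t)*u_{i,0}
+\int_0^t\Big[G_i(t-s)*f_i(z(s))+\partial_xG_i(t-s)*g_i(z(s))\Big]\de s .
\end{equation}
For $0<\eta\le r_0$ and functions $U_1,U_2\colon\R\times[0,\infty)\to[0,1]$, put
\[
\K=\big\{z\in C(\R\times[0,\infty),\R^2):\ |u_i|\le\eta U_i\ \text{ for } i=1,2\big\}.
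\]

\begin{proposition}\label{prop}
If $|\T_iz|\le\eta U_i$ for all $z\in\K$ and $i=1,2$, then~\eqref{RDA} has a
classical global solution $z\in\K$ with $z(0)=z_0$.
\end{proposition}

\begin{proof}
We use two standard facts about the potential
$(V_ih)(t)=\int_0^tG_i(t-s)*h(s)\de s$ on a strip $\R\times[0,t_1]$;
see~\cite[Chapter~IV]{LSU} and~\cite[Section~5.1]{LUN}.
\begin{itemize}
\item[(a)] If $h$ is bounded and measurable, then
$V_ih,\ \partial_xV_ih\in C^{\alpha,\alpha/2}$.
\item[(b)] If $h\in C^{\alpha,\alpha/2}$, then $V_ih\in C^{2+\alpha,1+\alpha/2}$ and
$(\partial_t-d_i\partial_{xx}-c_i\partial_x)V_ih=h$.
\end{itemize}
By (a) and the hypothesis, $\T$ maps $\K$ into itself. The set $\K$ is nonempty
and complete for the norm $\sup_{x,t}e^{-\lambda t}|z(x,t)|$, where $\lambda>0$.
The functions $f_i,g_i$ are Lipschitz on $\{|z|\le r_0\}$, while
$\|G_i(\tau)\|_1=1$ and $\|\partial_xG_i(\tau)\|_1=(\pi d_i\tau)^{-1/2}$. So the
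Lipschitz constant of $\T$ is at most a fixed multiple of
$\int_0^\infty e^{-\lambda\tau}(1+\tau^{-1/2})\de\tau$. For large $\lambda$ it is
less than one, and $\T$ has a fixed point $z\in\K$.

By (a), $z$ lies in $C^{\alpha,\alpha/2}$, and hence so do $f_i(z)$ and $g_i(z)$.
By (b), $\partial_xz\in C^{\alpha,\alpha/2}$ for $t\ge t_0>0$. Now restart
\eqref{duhamel} at $t_0$ and integrate by parts in space. The source becomes
$f_i(z)+\nabla g_i(z)\cdot\partial_xz\in C^{\alpha,\alpha/2}$, so (b) shows that $z$
is a classical solution for $t>t_0$. As $t_0>0$ is arbitrary, the proof is complete.
\end{proof}

\section{The main ideas}\label{sec:ideas}

Fix $M\ge M_0$ and let $\Gamma_t(x)=(\pi Mt)^{-1/2}e^{-x^2/(Mt)}$. Then
$\|\Gamma_t\|_1=1$ and
\begin{equation}\label{rules}
\Gamma_s*\Gamma_t=\Gamma_{s+t},\qquad
\Gamma_{t/2}\le\sqrt2\,\Gamma_t,\qquad
\Gamma_t(x)\Gamma_t(x+h)=\Gamma_{2t}(h)\,\Gamma_{t/2}(x+h/2).
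\end{equation}
A \emph{profile} is a continuous, integrable function $\psi\colon\R\to[0,1]$. We
always compare $u_i$ with the free solution
\begin{equation}\label{defU}
U_i(x,t)=(\Gamma_t*\psi)(x+c_it),\qquad U_i(x,0)=\psi(x),
\end{equation}
and only the profile changes from one statement to the next.

To see why this can work, consider the terms $u_1u_2$ and $u_2^4$ in the first
equation. Both $U_1$ and $U_2$ are superpositions of Gaussians. For $u_1u_2$ it is
therefore enough to estimate the interaction of two Gaussians, uniformly in their
initial distance. The term $u_2^4$ acts near the ray $x=-c_2t$, where a Gaussian
travelling with $u_1$ is exponentially small. But if $\psi$ decays like $|x|^{-p}$
with $p$ close to $1$, then on that ray $U_1\approx t^{-p}$ and
$U_2\approx t^{-1/2}$. So $U_2^4$ is smaller than $U_1U_2$ and behaves like a
mix-term. We make this precise in \S\ref{sec:proof2}.

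The estimate for two Gaussians is the only place where $c_1\neq c_2$ enters the
proofs of the two theorems.

\begin{lemma}\label{lem:two}
For $c\ne0$, $t>0$ and $x,h_0\in\R$,
\[
\int_0^t\int_\R\Gamma_{(t-s)/2}(x-y)\,\Gamma_s(y)\,\Gamma_s(y+h_0+cs)\de y\de s
\le\frac{6}{|c|}\,\Gamma_t(x).
\]
\end{lemma}

\begin{proof}
Put $h=h_0+cs$ and denote the inner integral by $I(s)$. The product rule
in~\eqref{rules} at time $s$, the semigroup law, and the product rule at time $t$
give
\begin{equation}\label{exact}
I(s)=\Gamma_{2s}(h)\,\Gamma_{t/2}(x+h/2)
=\Gamma_t(x)\,\Gamma_t(x+h)\,\sqrt{t/s}\;e^{-\frac{h^2}{2M}\left(\frac1s-\frac1t\right)} .
\end{equation}
If $s\ge t/2$, the last two factors together are at most $\sqrt2$. If $s\le t/2$,
we use $\frac1s-\frac1t\ge\frac1{2s}$ and $\Gamma_t(x+h)\le(\pi Mt)^{-1/2}$. In
both cases
\begin{equation}\label{fourG}
I(s)\le2\,\Gamma_t(x)\big[\Gamma_t(x+h)+\Gamma_{4s}(h)\big].
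\end{equation}
The first term in the bracket has integral $1/|c|$ over $s\in\R$. For the second,
let $w(s)=(|c|s-|h_0|)/\sqrt{4Ms}$. Then $h^2/(4Ms)\ge w^2$ and
$w'(s)\ge|c|/(2\sqrt{4Ms})$, so that
\[
\int_0^\infty\Gamma_{4s}(h_0+cs)\de s\le\frac{2}{|c|\sqrt\pi}\int_\R e^{-w^2}\de w=\frac2{|c|}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof1}

From now on $C$ denotes constants that may depend on $d_i$, $c_i$, $C_0$, $M$, $r$
and $\psi$, but not on $\delta$, $\eta$, $z_0$, $z$ or the space and time variables.

\subsection{Plan of proof}

Let $\psi$ be any profile and define $U_i$ by~\eqref{defU}. Since $U_i$ is bounded
both by $1$ and by $\|\psi\|_1(\pi Mt)^{-1/2}$, we have
\begin{equation}\label{Ubounds}
0\le U_i\le1,\qquad \|U_i(t)\|_\infty\le\frac{C}{\sqrt{1+t}},\qquad \|U_i(t)\|_1=\|\psi\|_1 .
\end{equation}
Suppose that $|z_0|\le\delta\psi$ and $\eta\le\min\{1,r_0\}$. We will find a
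constant $C_*\ge1$, independent of $\delta$ and $\eta$, such that
\begin{equation}\label{key}
|\T_iz|\le C_*(\delta+\eta^2)\,U_i\qquad\text{for all }z\in\K .
\end{equation}
The theorem then follows from Proposition~\ref{prop}.

\subsection{Linear estimates}

Define the positive operators $[Q_i(\tau)w](x)=(\Gamma_{\tau/2}*w)(x+c_i\tau)$.
Because $M>8d_i$,
\begin{equation}\label{kernel}
G_i(x,\tau)+\sqrt\tau\,|\partial_xG_i(x,\tau)|\le C\,\Gamma_{\tau/2}(x+c_i\tau).
\end{equation}
The first two rules in~\eqref{rules} give
\begin{equation}\label{semigroup}
Q_i(t-s)U_i(s)\le\sqrt2\,U_i(t),\qquad 0\le s<t .
\end{equation}
Taking $s=0$, we obtain $|G_i(t)*u_{i,0}|\le C\delta\,U_i(t)$.

\subsection{Nonlinear estimates}

Let $c=c_j-c_i\neq0$. In the variable $y=x+c_is$ we have
\[
(U_iU_j)(x,s)=\iint\psi(a)\psi(a')\,\Gamma_s(y-a)\,\Gamma_s(y-a'+cs)\de a\de a' .
\]
Apply Lemma~\ref{lem:two} at the point $x+c_it-a$ with $h_0=a-a'$, and integrate
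against $\psi(a)\psi(a')$. By Tonelli's theorem,
\begin{equation}\label{mix}
\int_0^tQ_i(t-s)\big[U_i(s)U_j(s)\big]\de s\le\frac{6\|\psi\|_1}{|c_1-c_2|}\,U_i(t).
\end{equation}

Let $z\in\K$ and $0<s<t$. By~\eqref{H1} and~\eqref{Ubounds},
\begin{equation}\label{source}
|f_i(z(s))|+\frac{|g_i(z(s))|}{\sqrt{t-s}}\le C\eta^2\,U_i(s)\big[U_j(s)+b(s,t)\big],
\end{equation}
where
\[
b(s,t)=\frac1{(1+s)^{3/2}}+\frac1{\sqrt{(1+s)(t-s)}}
+\min\Big\{\frac1{(t-s)^{1/2}},\frac1{(t-s)^{3/2}}\Big\}.
\]
The first summand of $b$ accounts for $|u_i|^4$ and the second for all of $g_i$.
The third is needed only in \S\ref{sec:proof2}. Note that
$\int_0^tb(s,t)\de s\le2+\pi+4$.

By~\eqref{kernel} and~\eqref{source}, the integral in~\eqref{duhamel} is at most
\[
C\eta^2\int_0^t\Big(Q_i(t-s)\big[U_i(s)U_j(s)\big]+b(s,t)\,Q_i(t-s)U_i(s)\Big)\de s
\]
in absolute value. By~\eqref{mix} and~\eqref{semigroup} this is at most
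$C\eta^2U_i(t)$, which proves~\eqref{key}.

\subsection{Conclusion}\label{sec:concl}

Take $\eta\le\min\{r_0,1/(2C_*)\}$ and $\delta=\eta/(2C_*)$. Then~\eqref{key} gives
$|\T_iz|\le\eta U_i$, and Proposition~\ref{prop} provides a classical global
solution with
\begin{equation}\label{final}
|u_i(x,t)|\le\eta\,(\Gamma_t*\psi)(x+c_it).
\end{equation}
By~\eqref{Ubounds}, this implies~\eqref{decay} if $\eta$ is small enough in terms of
$\epsilon$. Both $\psi=1/\rho_A$ and $\psi=1/\rho_E$ are profiles, so both classes
of data are covered. In the second case $\psi=\sqrt{\pi M}\,\Gamma_1$ and
$\Gamma_t*\psi=\sqrt{\pi M}\,\Gamma_{1+t}$, so~\eqref{final} gives~\eqref{gauss} as
soon as $\eta\le\epsilon$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm2}}\label{sec:proof2}

\subsection{Plan of proof}

Whichever weight is given, we use the profile
\[
\psi(x)=(1+|x|)^{-p},\qquad p=\min\{r,7/6\}>1 .
\]
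Both $1/\rho_E$ and $1/\rho_A$ are bounded by $C\psi$, so it suffices to treat data
with $|z_0|\le\delta\psi$. In \S\ref{sec:proof1}, hypothesis~\eqref{H1} was used
only to obtain~\eqref{source}. We show that for this profile~\eqref{source} also
holds under~\eqref{H2}.

\subsection{Nonlinear estimates}

\begin{lemma}\label{lem:tail}
With $R=1+|x|+t$ we have $C^{-1}R^{-p}\le U_i(x,t)\le CR^{-1/2}$ for $i=1,2$.
Consequently,
\begin{equation}\label{swap}
U_j^{7/3}\le C\,U_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $t>0$ and $\xi=x+c_it$. Then $U_i=\int\Gamma_t(y)\psi(\xi-y)\de y$, and $R$ is
comparable to $1+|\xi|+t$. The mass of $\Gamma_t$ on $\{|y|\le\sqrt t\}$ is a
positive constant, and on this set $\psi(\xi-y)\ge(1+|\xi|+\sqrt t)^{-p}$. This
gives the lower bound. Splitting the integral at $|y|=|\xi|/2$ gives
\begin{equation}\label{split}
U_i\le\psi(\xi/2)+\|\psi\|_1\Gamma_t(\xi/2)\le C/|\xi| .
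\end{equation}
The upper bound follows from~\eqref{split} if $|\xi|\ge1+t$, and
from~\eqref{Ubounds} otherwise. Finally,
$U_j^{7/3}\le CR^{-7/6}\le CR^{-p}\le CU_i$.
\end{proof}

Let $z\in\K$, evaluate all functions at time $s$, and put $\tau=t-s$. Compared
with~\eqref{H1}, hypothesis~\eqref{H2} contains two new terms. By~\eqref{swap} and
$U_j\le1$,
\[
|u_j|^4\le C\eta^2\,U_iU_j,\qquad
\tau^{-1/2}|u_j|^3\le C\eta^2\,U_i\cdot\tau^{-1/2}U_j^{2/3}.
\]
The factor $\tau^{-1/2}U_j^{2/3}$ is at most $\tau^{-1/2}$. By Young's inequality it
is also at most $U_j+\tau^{-3/2}$. Hence
\[
\tau^{-1/2}U_j^{2/3}\le U_j+\min\{\tau^{-1/2},\tau^{-3/2}\}\le U_j+b(s,t).
\]

\subsection{Conclusion}

Both new terms are bounded by the right-hand side of~\eqref{source}.
Therefore~\eqref{key} holds, and \S\ref{sec:concl} yields a classical global
solution satisfying~\eqref{final} and~\eqref{decay}. \hfill$\Box$

\begin{remark}
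For Gaussian data under~\eqref{H2}, a remark in~\cite[\S5]{RS} records a pointwise
bound with better spatial localization than~\eqref{final}. That bound is not part
of the theorem, and we do not recover it.
\end{remark}

\section{Future outlook}\label{sec:outlook}

\paragraph*{Integrable initial data.}
The constants in \S\ref{sec:proof1} depend on $\psi$ only through an upper bound
for $\|\psi\|_1$. Choosing $\psi=|z_0|/\delta$ shows that, under~\eqref{H1}, global
existence and~\eqref{decay} hold for all $z_0\in C^{0,\alpha}$ with
$\|z_0\|_1+\|z_0\|_\infty\le\delta$.

\paragraph*{More components.}
Theorem~\ref{thm2} extends to $n$ components with pairwise different velocities,
with $M_0=\max\{1,16\max_id_i\}$ and the hypothesis
\[
|f_i|\le C_0\Big(|z|^4+\sum_{k\ne l}|u_ku_l|\Big),\qquad
|g_i|\le C_0\Big(|u_i|^2+|z|^3+\sum_{k\ne l}|u_ku_l|\Big).
\]
The only new terms are the products $u_ku_l$ with $i,k,l$ distinct, which are left
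open in~\cite{RS,RS2}. Take $\psi$ as in \S\ref{sec:proof2}, and let $\xi$ be
whichever of $x+c_kt$ and $x+c_lt$ is larger in modulus. Then $|x|+t\le C|\xi|$.
If $|\xi|\ge1$, we have $\Gamma_t(\xi/2)\le Ct^2|\xi|^{-5}\le C|\xi|^{-3}$,
so~\eqref{split} gives $\min\{U_k,U_l\}\le CR^{-p}$. If $|\xi|\le1$, the same bound
holds because $R\le C$. Lemma~\ref{lem:tail} now gives
$U_kU_l\le CU_i(U_k+U_l)$. Thus~\eqref{source} holds with $U_j$ replaced by
$\sum_{j\ne i}U_j$, and the rest of the proof is unchanged.

\paragraph*{Marginal couplings.}
The terms $u_j^3$ and $\partial_x(u_j^2)$ in the $i$-th equation lie outside both
theorems and outside our argument. The example in~\cite[Theorem~1.5]{RS}, which we
have not revisited, suggests that signs matter for such terms. A comparison of
absolute values cannot detect them.

\end{document}
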